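\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ds}{\delta^*_{K_q^r}}

\title{A Short Proof of the Henderson--Postle Theorem on the\\ Hypergraph Nash-Williams' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2021, Glock, K\"uhn, and Osthus conjectured that minimum $(r-1)$-degree $(1-\Theta_r(q^{1-r}))n$ forces a $K_q^r$-decomposition of a large $K_q^r$-divisible $r$-graph on $n$ vertices. In 2025, Henderson and Postle reduced the conjecture to its fractional relaxation: minimum degree $\max\{\ds+\eps,\,1-c/\binom{q}{r-1}\}\cdot n$ is enough, where $\ds$ is the fractional threshold and $c>0$ depends only on $r$. Their proof combines the refined omni-absorber theorem of Delcourt and Postle with a non-uniform Tur\'an theory.

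We give a short proof, with $c=9^{1-r}$, that needs neither ingredient. Its only external inputs are Chernoff bounds and a standard form of the nibble. In particular, it assumes nothing about the existence of designs or absorbers. The main new step is an elementary construction of a sparse family of cliques whose integer span contains every divisible subgraph of a given sparse $r$-graph.
\end{abstract}

\section{Introduction}

A \emph{$K_q^r$-decomposition} of an $r$-uniform hypergraph (an \emph{$r$-graph}) $G$ is a partition of its edges into copies of $K_q^r$, the complete $r$-graph on $q$ vertices. One can exist only if $G$ is \emph{$K_q^r$-divisible}, meaning that for each set $S$ of at most $r$ vertices, $\binom{q-|S|}{r-|S|}$ divides the number of edges containing $S$. The decompositions of $K_n^r$ are the \emph{Steiner systems}, and the Existence Conjecture predicted that for large $n$ divisibility is the only obstruction to them. Kirkman~\cite{Kirkman} treated triangles in 1847, Wilson~\cite{W75} treated $r=2$ in the 1970s, and R\"odl~\cite{Rodl} found approximate decompositions with his nibble method in 1985. Keevash~\cite{K14} proved the conjecture in 2014. Further proofs are due to Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}, Delcourt and Postle~\cite{DP}, and Keevash~\cite{K24}.

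\subsection{History of Nash-Williams' Conjecture}

In 1970, Nash-Williams~\cite{NW} conjectured that a large $K_3$-divisible graph on $n$ vertices decomposes into triangles once its minimum degree reaches $3n/4$. Barber, K\"uhn, Lo, and Osthus~\cite{BKLO} reduced the asymptotic form of the problem to a fractional one, and Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO} did the same for larger cliques. Delcourt and Postle~\cite{DP26} proved Nash-Williams' Conjecture in 2026.

\subsection{Hypergraph Nash-Williams' Conjecture}

Write $\delta(G)$ for the minimum $(r-1)$-degree of an $r$-graph $G$. For hypergraphs, the expected dependence on $q$ is as follows.

\begin{conj}[Glock, K\"uhn, and Osthus~\cite{GKO}]\label{conj}
For each $r\ge3$ there is $c>0$ such that, for all $q>r$, every sufficiently large $K_q^r$-divisible $r$-graph $G$ on $n$ vertices with $\delta(G)\ge(1-c/q^{r-1})n$ has a $K_q^r$-decomposition.
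\end{conj}

This was proved with $q^{2r}$ in place of $q^{r-1}$ in~\cite{GKLO}. A \emph{fractional $K_q^r$-decomposition} gives non-negative weights to the copies of $K_q^r$ in $G$ so that each edge receives total weight $1$. Let $\ds$ be the infimum of all $d\ge0$ such that, for large $n$, every $n$-vertex $r$-graph with $\delta(G)\ge dn$ has one. In 2025, Henderson and Postle proved the following.

\begin{thm}[Henderson and Postle~\cite{HP}]\label{thm:HP}
For each $r\ge3$ there is $c>0$ such that, for all $q>r$ and $\eps>0$ and all large $n$, every $K_q^r$-divisible $r$-graph $G$ on $n$ vertices with
\[\delta(G)\ge\max\left\{\ds+\eps,\ 1-\frac{c}{\binom{q}{r-1}}\right\}\cdot n\]
has a $K_q^r$-decomposition.
\end{thm}

Together with the fractional bound of Delcourt, Lesgourgues, and Postle~\cite{DLP}, this gives Conjecture~\ref{conj} with exponent $r-1+o(1)$. We give a short proof of Theorem~\ref{thm:HP} in the following explicit form.

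\begin{thm}\label{thm:main}
Let $q>r\ge2$ and $\eps>0$, and let $n$ be large. Every $K_q^r$-divisible $r$-graph $G$ on $n$ vertices with
\[\delta(G)\ge\max\left\{\ds+\eps,\ 1-\frac{1}{\binom{3q}{r-1}}\right\}\cdot n\]
has a $K_q^r$-decomposition.
\end{thm}

Since $\binom{3q}{j}\le(3\mathrm{e}q/j)^j\le9^j\binom qj$ for $1\le j\le q$, Theorem~\ref{thm:HP} follows with $c=9^{1-r}$. The value in~\cite{HP} is $c=(2^{2r+2}3^rr^{r+1})^{-1}$.

\subsection{On the Novelty of Our Proof}

To our knowledge, the proof in~\cite{HP} is the only earlier proof of Theorem~\ref{thm:HP}. It starts from the refined efficient omni-absorber theorem, which is the main work of~\cite{DP}, and transfers that absorber into $G$ with fake-edges and private absorbers. We keep the absorption outline of~\cite{DP,HP,K24} and simplify three things.

First, we build the omni-absorber from scratch. Following Keevash~\cite{K24}, we begin with a sparse family of cliques that generates all possible leftovers over $\mathbb Z$, and we bound the coefficients by reducing modulo a constant. Our construction of this family (Lemmas~\ref{lem:complete} and~\ref{lem:sparse}) is the main new point. It clears links in order of decreasing size, as do the Cover Down Lemma of~\cite{GKLO}, which also directs each link into its own random vertex set, and the edge-intersecting integral decompositions of~\cite{HP}. Our random sets are nested and are fixed in advance. As a result, the clearing process requires no estimates at all.

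Second, we need no non-uniform Tur\'an theory. The idea of embedding gadgets through their partite structure is Henderson and Postle's. We carry it out by applying Jensen's inequality to one set of $q$-tuples, as in the classical argument of Erd\H{o}s~\cite{Erdos}. The gadgets are the boosters and hinges of Delcourt, Kelly, and Postle~\cite{DKP}, used with anti-edges as in Postle's survey~\cite{Postle}. We choose the two algebraic decompositions behind them (compare~\cite{DKP,K24}) so that the booster needs no layering.

Third, we average fractional decompositions of induced subgraphs, as in~\cite{DHLP,HP}, but our subgraphs have $\sqrt n$ vertices instead of constantly many. The error is then negligible, so neither an inheritance lemma nor a correction of the weights is needed.

\subsection{Notation and Definitions}

We identify a hypergraph with its edge set. A \emph{clique} is a copy of $K_q^r$, and the words \emph{divisible} and \emph{decomposable} refer to $K_q^r$. Throughout, $V=[n]$, $n$ is large in terms of all constants, and $q>r\ge2$ unless stated otherwise. The notation $\tO(\cdot)$ hides a constant power of $\log n$, and \emph{whp} means with probability $1-o(1)$.

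For a family $\mc Z$ of sets, possibly with repetitions, $d_{\mc Z}(S)$ is the number of members containing $S$. We write $\Delta_j(\mc Z)$ for its maximum over $j$-sets $S$, and $\Delta:=\Delta_{r-1}$. Likewise $d_w(S):=\sum_{Z\supseteq S}w(Z)$ for a function $w$ on sets.

Call an $r$-graph $G$ on $V$ \emph{dense} if $\delta(G)\ge\big(1-1/\binom{3q}{r-1}\big)n$. A \emph{common neighbor} of a set $T$ with $|T|\ge r$ is a vertex $v$ with $f\cup\{v\}\in G$ for all $f\in\binom{T}{r-1}$; necessarily $v\notin T$. As $\binom{3q-1}{r-1}/\binom{3q}{r-1}\le1-\frac1{3q}$, a union bound shows that
\begin{equation}\label{eq:common}
\text{in a dense $r$-graph, each $T$ with $r\le|T|<3q$ has at least $n/(3q)$ common neighbors.}
\end{equation}

We use the Chernoff bounds for sums of independent indicators and for hypergeometric variables~\cite[Section~2.1]{JLR}, and the following standard variant.

\begin{lem}\label{lem:tail}
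Let $\xi_1,\dots,\xi_m$ take values in $[0,\kappa]$, and suppose that $\mathbb E[\xi_i\mid\xi_1,\dots,\xi_{i-1}]\le\mu_i$ for constants $\mu_i$ with sum at most $\mu$. Then $\mathbb P[\sum_i\xi_i\ge2\mu+\kappa x]\le\exp(-x)$ for all $x>0$.
\end{lem}

\begin{proof}
Since $\exp(y)\le1+2y$ on $[0,1]$, we have $\mathbb E\exp(\sum_i\xi_i/\kappa)\le\exp(2\mu/\kappa)$. Apply Markov's inequality.
\end{proof}

\section{Proof Overview}

\begin{definition}[Omni-Absorber~\cite{DP}]
An \emph{omni-absorber} for an $r$-graph $X$ is an $r$-graph $A$, edge-disjoint from $X$, such that $A\cup L$ is decomposable for every divisible $L\subseteq X$.
\end{definition}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}
\item[(1)] Set aside a sparse random subgraph $X$ of $G$.
\item[(2)] Find a sparse omni-absorber $A\subseteq G$ for $X$.
\item[(3)] Cover almost all of $G\setminus(X\cup A)$ by edge-disjoint cliques.
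\item[(4)] Cover the rest of $G\setminus(X\cup A)$ using edges of $X$, and absorb what remains of $X$.
\end{enumerate}
Steps (1) and (4) are routine. Steps (2) and (3) are the next two statements.

\begin{thm}[High Minimum Degree Omni-Absorber]\label{thm:omni}
Fix $\rho\in(0,1/4]$. If $G$ is a dense $r$-graph on $V$ and $X\subseteq G$ has $\Delta(X)\le n^{1-\rho}$, then $X$ has an omni-absorber $A\subseteq G$ with $\Delta(A)=o(n)$.
\end{thm}

\begin{lem}[Almost Decomposition]\label{lem:almost}
There is $\alpha=\alpha(q,r)\in(0,1)$ such that the following holds for each fixed $\eps>0$. Every $r$-graph $J$ on $V$ with $\delta(J)\ge(\ds+\eps)n$ has a subgraph $J'$ such that $\Delta(J')\le n^{1-\alpha}$ and $J\setminus J'$ is decomposable.
\end{lem}

\subsection{Proof Overview of the Omni-Absorber Theorem}

We first solve a version of the problem that ignores $G$ and allows parallel edges. Parallel edges are regarded as distinct. Thus a clique of a multi-$r$-graph consists of a $q$-set and one edge on each of its $r$-subsets.

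\begin{thm}[Template]\label{thm:template}
For each $\rho\in(0,1/4]$ there is $\sigma\in(0,1)$ such that the following holds. If $X\subseteq K_n^r$ has $\Delta(X)\le n^{1-\rho}$, then there are a multi-$r$-graph $B\supseteq X$ on $V$ and a family $\mc F$ of cliques of $B$ such that
\begin{enumerate}
\item[(i)] $\Delta(B)=\tO(n^{1-\sigma})$, and each edge of $B$ lies in $\tO(1)$ members of $\mc F$;
\item[(ii)] for every divisible $L\subseteq X$, some subfamily of $\mc F$ decomposes $B\setminus L$.
\end{enumerate}
\end{thm}

We then represent each edge $a$ of $B$ by an \emph{anti-edge on $a$} inside $G$, that is, a clique through $a$ with the edge $a$ removed. An edge of $L$ forms a clique with its own anti-edge. For each $F\in\mc F$ we add a bounded subgraph of $G$ which is decomposable both with and without the anti-edges representing $F$. By (ii), these subgraphs can take up all the other anti-edges.

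\subsection{Outline of Remainder of Paper}

Section~\ref{sec:gen} proves Theorem~\ref{thm:template}. Section~\ref{sec:gadgets} constructs the gadgets and counts their embeddings, and Section~\ref{sec:omni} assembles them to prove Theorem~\ref{thm:omni}. Section~\ref{sec:almost} proves Lemma~\ref{lem:almost}, and Section~\ref{sec:finish} proves Theorem~\ref{thm:main}. Section~\ref{sec:further} contains two questions.

\section{Sparse Generating Families}\label{sec:gen}

\subsection{Integral Decompositions}

For the sake of induction, we allow $q>r\ge0$ in this subsection and the next. A \emph{vector on $U$} is a function $L\colon\binom Ur\to\mathbb Z$. It is \emph{$K_q^r$-divisible} if $\binom{q-|S|}{r-|S|}$ divides $d_L(S)$ whenever $|S|\le r$. We view multi-$r$-graphs as vectors. For a $q$-set $Q$, let $\partial Q$ be the indicator vector of $\binom Qr$, which is divisible. For a function $\Phi$ on $q$-sets, let $\partial\Phi:=\sum_Q\Phi(Q)\,\partial Q$.

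Let $L$ be divisible and let $|S|=s\le r$. The \emph{link} $L_S(f):=L(S\cup f)$ is a $K_{q-s}^{r-s}$-divisible vector on $U\setminus S$. Suppose that $L_S=\sum_Pc_P\,\partial P$ in uniformity $r-s$, for integers $c_P$ and $(q-s)$-sets $P\subseteq U\setminus S$. Then
\[L-\sum_Pc_P\,\partial(S\cup P)\]
is divisible and vanishes on every $r$-set containing $S$. We call the passage from $L$ to this vector \emph{clearing $S$}. The next lemma is classical; we include its short proof.

\begin{lem}[Graver and Jurkat~\cite{GJ}, Wilson~\cite{W73}]\label{lem:integral}
If $|U|\ge q+r$, then every divisible vector $L$ on $U$ equals $\partial\Phi$ for some $\Phi\colon\binom Uq\to\mathbb Z$. If $|U|=q+r$, then $\|\Phi\|_\infty=O(\|L\|_\infty)$.
\end{lem}

\begin{proof}
Let $|U|=q+r$. For every $\Phi\colon\binom Uq\to\mathbb Q$, inclusion--exclusion gives
\[\Phi(Q)=\sum_{S\subseteq U\setminus Q}(-1)^{|S|}d_\Phi(S)=\sum_{S\subseteq U\setminus Q}(-1)^{|S|}\frac{d_{\partial\Phi}(S)}{\binom{q-|S|}{r-|S|}}.\]
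So $\partial$ is injective over $\mathbb Q$, and hence bijective because $\binom{q+r}{q}=\binom{q+r}{r}$. The formula shows that the preimage of a divisible vector is integral and satisfies the bound.

Now let $|U|>q+r$. The case $r=0$ is trivial. Otherwise, clear one vertex using induction on $r$, delete it, and use induction on $|U|$.
\end{proof}

\begin{definition}[Generating Family]
A family $\mc Z$ of sets, called \emph{blocks}, \emph{generates} a vector $L$ if $L$ is an integer combination of vectors $\partial Q$ in which each $Q$ is a $q$-subset of a block.
\end{definition}

\subsection{Generating Families for Complete Hypergraphs}

\begin{lem}\label{lem:complete}
Fix $q>r\ge0$ and $b\ge q+r$. For each $m\ge b$, there is a family $\mc Z$ of $b$-subsets of $[m]$ that generates every divisible vector on $[m]$ and has $\Delta_r(\mc Z)=O(\log^r(2m))$.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=0$, one block suffices. Let $r\ge1$. For each $v$ with $b<v\le m$, take the family on $[v-1]$ given by induction with parameters $(q-1,r-1,b-1)$. Let $\mc Z_v$ be its image under an independent uniformly random permutation of $[v-1]$. For some $\kappa=O(\log^{r-1}(2m))$ and all $v$, we have $\Delta_{r-1}(\mc Z_v)\le\kappa$, and so $|\mc Z_v|\le\kappa v^{r-1}$. Put
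\[\mc Z:=\{[b]\}\cup\{Z\cup\{v\}: b<v\le m,\ Z\in\mc Z_v\}.\]
To generate a divisible vector, clear $v=m,m-1,\dots,b+1$ in turn using $\mc Z_v$, and then apply Lemma~\ref{lem:integral} on $[b]$.

Fix an $r$-set $e$. At most $1+\kappa$ blocks containing $e$ come from $[b]$ or from $v\le\max e$. Each $v>\max e$ independently contributes $d_{\mc Z_v}(e)\le\kappa$ blocks, with expectation at most $\kappa v^{r-1}(b/v)^r=\kappa b^r/v$. These expectations sum to at most $\kappa b^r\log m$. By Lemma~\ref{lem:tail} with $x=r\log(2m)$ and a union bound over $e$, some outcome has $\Delta_r(\mc Z)=O(\kappa\log(2m))$.
\end{proof}

\subsection{Generating Families for Sparse Hypergraphs}

We now give each set $S$ a small random set $U_S$ in which to clear its link. The sets $U_S$ shrink as $S$ grows. Hence whatever we create while clearing $S$ lies where the subsets of $S$ can clear it later.

\begin{lem}\label{lem:sparse}
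For each $\rho\in(0,1/4]$ there is $\sigma\in(0,1)$ such that the following holds. If $X\subseteq K_n^r$ has $\Delta(X)\le n^{1-\rho}$, then some family $\mc Z$ of $(q+r)$-subsets of $V$ generates every divisible vector supported on $X$ and satisfies
\[\Delta_r(\mc Z)=\tO(1)\qquad\text{and}\qquad\Delta_{r-1}(\mc Z)=\tO(n^{1-\sigma}).\]
\end{lem}

\begin{proof}
Let $\lambda:=r2^r+1$, $\sigma:=\rho\lambda^{-r}$, and $\theta_s:=n^{-\sigma\lambda^s}$ for $0\le s\le r$. Thus $\theta_0=n^{-\sigma}$, $\theta_s=\theta_{s-1}^\lambda$ and $\theta_r=n^{-\rho}$. Let $\mc S$ consist of the edges of $X$ and all subsets of $V$ of size less than $r$. We always write $s=|S|$.

\medskip\noindent\emph{Construction.}
For $S\in\mc S$, in order of increasing size, let
\[V_S:=\{v\in V\setminus S: v\in U_T\text{ for all }T\subsetneq S\},\]
and form $U_S$ by keeping each element of $V_S$ independently with probability $\theta_s$. For $s\ge1$, the vertices outside $S$ belong to $V_S$ independently, each with probability $\prod_{T\subsetneq S}\theta_{|T|}\ge\theta_{s-1}^{2^r}\ge\theta_s\ge n^{-1/4}$. By the Chernoff bound, whp every $S\in\mc S$ satisfies
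\begin{equation}\label{eq:typical}
q+r\le|U_S|\le2\theta_sn,\qquad\text{and}\qquad|V_S|\ge\tfrac12\theta_{s-1}^{2^r}n\ \text{ if }s\ge1.
\end{equation}
If \eqref{eq:typical} fails for $S$, let $\mc Z_S:=\emptyset$. Otherwise take the family of Lemma~\ref{lem:complete} with parameters $(q-s,r-s,q+r-s)$ and $m=|U_S|$, and let $\mc Z_S$ be its image under an independent uniformly random bijection $[m]\to U_S$. For some $\kappa=\tO(1)$, we always have
\begin{equation}\label{eq:ZS}
\Delta_{r-s}(\mc Z_S)\le\kappa\qquad\text{and}\qquad|\mc Z_S|\le\kappa(2\theta_sn)^{r-s}.
\end{equation}
Put $\mc Z:=\{S\cup Z: S\in\mc S,\ Z\in\mc Z_S\}$.

\medskip\noindent\emph{Generation.}
Suppose that \eqref{eq:typical} holds for all $S$, and let $L$ be a divisible vector supported on $X$. To keep the roles of $S$ and $U_S$ apart, we work on $V\cup V'$, where $V'$ is a disjoint copy of $V$ and $Y'$ denotes the copy of $Y\subseteq V$. An $r$-set has \emph{type} $S\in\mc S$ if it equals $S\cup Y'$ for some $Y\subseteq U_S$.

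We clear the sets $S\in\mc S$ in order of decreasing size. We maintain that each $r$-set in the support of the current vector has a type that has not yet been cleared. This is true initially, since $e\in X$ has type $e$. When we reach $S$, all larger sets have been cleared, so each $r$-set in the support that contains $S$ has type $S$. The link of $S$ is therefore a $K_{q-s}^{r-s}$-divisible vector on $U_S'$, and we can clear $S$ with $q$-sets $S\cup P'$ in which $P$ lies in a block of $\mc Z_S$. This removes all $r$-sets of type $S$ from the support. Any other $r$-set that it affects is $T\cup Y'$ with $T\subsetneq S$ and $Y\subseteq U_S\subseteq U_T$, and so has the uncleared type $T$.

After $\emptyset$ is cleared, the vector is zero. Hence $L$ is an integer combination of the vectors $\partial(S\cup P')$ that were used. Now identify $V'$ with $V$. Since $U_S\cap S=\emptyset$, each $S\cup P'$ maps injectively to $S\cup P$, and $L$ is the same combination of the vectors $\partial(S\cup P)$. Thus $\mc Z$ generates $L$.

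\medskip\noindent\emph{Degrees.}
Fix $j\in\{0,1\}$ and an $(r-j)$-set $f$. Sorting the blocks $S\cup Z\supseteq f$ by $T=f\cap S$ and by $s$, we see that $d_{\mc Z}(f)$ is at most the sum of the $O(1)$ quantities
\[N(T,s):=\sum_{S\in\mc S:\ S\supseteq T,\ |S|=s}d_{\mc Z_S}(f\setminus T),\qquad T\subseteq f,\quad t:=|T|\le s\le r.\]
If $s=t$, the only possible term is $S=T$, and $N(T,s)\le\kappa(2\theta_0n)^j$ by \eqref{eq:typical} and \eqref{eq:ZS}.

Let $s>t$. Then $|f\setminus T|\ge r-s$, so each term is at most $\kappa$. Condition on all choices made for sets of size less than $s$. This determines the sets $V_S$ and makes the terms independent. There are at most $n^{s-t}$ terms, and at most $d_X(T)\le\theta_rn^{r-t}$ terms if $s=r$. So, whether $s<r$ or $s=r$, the bounds \eqref{eq:ZS} on $|\mc Z_S|$ sum to $O(\kappa\theta_sn^{r-t})$. Given $|U_S|$, each block of $\mc Z_S$ is a uniformly random $(q+r-s)$-subset of $V_S$, and so contains $f\setminus T$ with probability at most $(2q/|V_S|)^{r-j-t}$. By \eqref{eq:typical}, the conditional expectation of $N(T,s)$ is
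\[O\Big(\kappa\theta_sn^{r-t}\big(\theta_{s-1}^{2^r}n\big)^{-(r-j-t)}\Big)=O\big(\kappa\theta_s\theta_{s-1}^{-r2^r}n^j\big)=O(\kappa\theta_0n^j).\]
Apply Lemma~\ref{lem:tail} with $x=\log^2n$, and take a union bound over $f$, $T$ and $s$. Whp $d_{\mc Z}(f)=\tO(1+\theta_0n^j)$ for all $f$, as required.
\end{proof}

\subsection{The Template}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
Take $\sigma$ and $\mc Z$ from Lemma~\ref{lem:sparse}, and let $\mc Q$ be the set of all $q$-subsets of blocks. Any vector whose entries are multiples of $q!$ is divisible. In particular, every edge of $X$ lies in a block.

Let $L\subseteq X$ be divisible. Since $\mc Z$ generates $L$, we can write $L=\sum_{Z\in\mc Z}L^Z$, where $L^Z$ is a divisible vector on $Z$. For each $r$-set $e$, transfer multiples of $q!$ among the entries $L^Z(e)$ with $Z\supseteq e$ until all but at most one lie in $[0,q!)$. This preserves the sum and the divisibility of each $L^Z$, and now $\|L^Z\|_\infty\le1+q!\,\Delta_r(\mc Z)$. Apply Lemma~\ref{lem:integral} on every block and add the results. As each $q$-set lies in $\tO(1)$ blocks, we obtain
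\[L=\partial\Phi\quad\text{for some }\Phi\colon\mc Q\to\{-M,\dots,M\},\]
where $M=\tO(1)$ is a positive integer that does not depend on $L$.

Let $B:=M\sum_{Q\in\mc Q}\partial Q$, and identify each edge of $X$ with one of its copies in $B$. Let $\mc F$ consist of all cliques of $B$ whose vertex set is in $\mc Q$. Each $r$-set lies in $\tO(1)$ members of $\mc Q$ and has multiplicity $\tO(1)$ in $B$. So each $Q\in\mc Q$ carries $\tO(1)$ members of $\mc F$, and (i) follows from Lemma~\ref{lem:sparse}. Finally,
\[B-L=\sum_{Q\in\mc Q}(M-\Phi(Q))\,\partial Q\]
has non-negative coefficients. Take $M-\Phi(Q)$ copies of each $Q$, and give the edges of $B\setminus L$ on each $r$-set to the copies containing that $r$-set, one each. This proves (ii).
\end{proof}

\section{Counting Gadgets}\label{sec:gadgets}

\begin{definition}[Gadget]
A \emph{gadget} is a $q$-partite $r$-graph $H$ with one or two distinguished vertex sets, called \emph{bases}, each a subset of $V$ of size between $r$ and $q$. Write $R(H)$ for the union of the bases, and call the other vertices of $H$ \emph{free}. We require that each edge $g$ contains a free vertex and that $g\cap R(H)$ is contained in a base. The \emph{size} of $H$ is $\max\{|V(H)|,|H|\}$.

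An \emph{embedding} of $H$ is an injection $V(H)\to V$ that fixes $R(H)$ pointwise. It is \emph{into $G$} if the image of $H$ is a subgraph of $G$. If $H$ has $u$ free vertices, the \emph{density} of a set of embeddings is its cardinality divided by $n^u$.
\end{definition}

For example, an anti-edge on $e$ is a gadget with base $e$. If $H$ has size at most $h$ and $Y$ is an $r$-graph on $V$, then
\begin{equation}\label{eq:avoid}
\text{the embeddings of $H$ that use an edge of $Y$ have density at most $h\Delta(Y)/n$.}
\end{equation}
Indeed, choose the edge of $H$ that maps into $Y$, and place one of its free vertices last.

\subsection{Boosters and Hinges}

\begin{lem}\label{lem:gadgets}
The following gadgets exist, with size bounded in terms of $q$ and $r$.
\begin{enumerate}
\item[(i)] For each $q$-set $Q\subseteq V$, a \emph{booster} $W$ with base $Q$. It contains edge-disjoint anti-edges $P_e$ on the sets $e\in\binom Qr$, with $V(P_e)\cap Q=e$, and both $W$ and $W\setminus\bigcup_eP_e$ are decomposable.
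\item[(ii)] For any anti-edges $P_1,P_2\subseteq K_n^r$ on $e$ with $V(P_1)\cap V(P_2)=e$, a \emph{hinge} $H$ with bases $V(P_1)$ and $V(P_2)$. Both $H\cup P_1$ and $H\cup P_2$ are decomposable.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a prime $\ell\ge q$. Let $\Omega$ be the complete $q$-partite $r$-graph with parts $\{i\}\times\mathbb F_\ell$ for $i\in[q]$. Each polynomial $\psi$ over $\mathbb F_\ell$ gives a clique on $\{(i,\psi(i)):i\in[q]\}$. By interpolation, the polynomials of degree less than $r$ give a decomposition $\mc D_0$ of $\Omega$, and the monic polynomials of degree $r$ give another, $\mc D_1$. Let $C_0\in\mc D_0$ be the clique of the zero polynomial. For an edge $e=I\times\{0\}$ of $C_0$, let $C^e\in\mc D_1$ be the clique of $\prod_{i\in I}(x-i)$. Then $V(C^e)\cap V(C_0)=e$.

For (i), identify $V(C_0)$ with $Q$, and let $W:=\Omega\setminus C_0$ and $P_e:=C^e\setminus\{e\}$. Part of $\mc D_0$ decomposes $W$, and part of $\mc D_1$ decomposes $W\setminus\bigcup_eP_e=\Omega\setminus\bigcup_eC^e$.

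For (ii), identify $e$ with an edge of $C_0$. Glue two copies $\Omega_1,\Omega_2$ of $\Omega$ by identifying the two copies of each vertex of $C^e$. The result is $q$-partite. The two copies $C_1,C_2$ of $C_0$ share exactly the vertices of $e$, so we may identify $C_i$ with $P_i\cup\{e\}$. Let $H:=(\Omega_1\cup\Omega_2)\setminus(C_1\cup C_2)$. This is a gadget because $V(\Omega_i)\cap R(H)=V(C_i)$. Moreover, $H\cup P_1$ is the edge-disjoint union of the decomposable $r$-graphs $\Omega_1\setminus C^e$ and $\Omega_2\setminus C_2$. The case of $H\cup P_2$ is symmetric.
\end{proof}

\subsection{Counting Embeddings}

\begin{lem}\label{lem:count}
For each $h$ there is $\gamma_0>0$ such that, if $G$ is dense and $H$ is a gadget of size at most $h$, then the embeddings of $H$ into $G$ have density at least $\gamma_0$.
\end{lem}

\begin{proof}
Let $R:=R(H)$, so $r\le|R|\le2q$. Call $(x_1,\dots,x_q)\in V^q$ \emph{good} if each $x_i$ is a common neighbor of $R\cup\{x_1,\dots,x_{i-1}\}$. In that case, every $r$-subset of $R\cup\{x_1,\dots,x_q\}$ not contained in $R$ is an edge of $G$.

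Choose $x_{i,j}\in V$ independently and uniformly for $i\in[q]$ and $j\in[h]$. For $0\le i\le q$, let $\pi_i$ be the probability that
\[(x_{1,j_1},\dots,x_{i,j_i},x_{i+1,1},\dots,x_{q,1})\text{ is good for all }j_1,\dots,j_i\in[h].\]
By \eqref{eq:common}, $\pi_0\ge(3q)^{-q}$. For $i\ge1$, condition on all variables other than $x_{i,1},\dots,x_{i,h}$. The event above is then an intersection of $h$ independent, equally likely events, one for each value of $j_i$, and the first of them is the event defining $\pi_{i-1}$. Jensen's inequality gives $\pi_i\ge\pi_{i-1}^h$. Hence $\pi_q\ge(3q)^{-qh^q}=:2\gamma_0$.

Send the $j$th free vertex in the $i$th part of $H$ to $x_{i,j}$. This uniformly random map takes all edges of $H$ to edges of $G$ with probability at least $\pi_q$, and it fails to be injective on $V(H)$ with probability $O(1/n)$.
\end{proof}

\section{High Minimum Degree Omni-Absorber Theorem}\label{sec:omni}

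\subsection{A General Embedding Lemma}

We embed many gadgets at once by the usual random greedy algorithm; see~\cite{K24}, and~\cite{DHLP} for a similar statement. The density $\gamma$ may depend on $n$, so the lemma also serves for step (4).

\begin{lem}\label{lem:embed}
Fix $h$ and let $C:=3(2h)^r$. Let $\gamma\in(0,1]$ and $\log^2n\le D\le\gamma^2n/C^2$. Let $H_1,\dots,H_m$ be gadgets of size at most $h$, each with a set of \emph{allowed} embeddings of density at least $\gamma$. Suppose that each $(r-1)$-set lies in a base of at most $D$ of the gadgets. Then we can choose an allowed embedding of each $H_i$ so that the images are edge-disjoint and their union $Y$ has $\Delta(Y)\le CD/\gamma$.
\end{lem}

\begin{proof}
Treat the gadgets in order, letting $Y$ be the union of the images so far, and stop if $\Delta(Y)>CD/\gamma$. Otherwise, by \eqref{eq:avoid}, the allowed embeddings of $H_i$ that avoid the edges of $Y$ have density at least $\gamma-hCD/(\gamma n)\ge\gamma/2$. Choose one of them uniformly at random.

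Fix an $(r-1)$-set $f$. Let $\xi_i\le h$ count the edges containing $f$ in the image of $H_i$, with $\xi_i=0$ if we have already stopped. If $\xi_i>0$, then $T:=f\cap R(H_i)$ lies in a base of $H_i$, and each vertex of $f\setminus T$ is the image of a free vertex. So, given the past, $\xi_i$ has expectation at most $(2h/\gamma)(h/n)^{|f\setminus T|}$ if $T$ lies in a base of $H_i$, and is zero otherwise. Each $T\subseteq f$ lies in a base of at most $Dn^{|f\setminus T|}$ gadgets, so these bounds sum to at most $(2h)^rD/\gamma$. By Lemma~\ref{lem:tail} with $x=D$ and a union bound, whp $\sum_i\xi_i\le CD/\gamma$ for every $f$. In that case the process never stops early and gives the required embeddings.
\end{proof}

\subsection{Embedding the Template}

\begin{proof}[Proof of Theorem~\ref{thm:omni}]
Take $\sigma$, $B$ and $\mc F$ from Theorem~\ref{thm:template}. We embed the following gadgets edge-disjointly into $G\setminus X$, in three rounds.
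\begin{enumerate}
\item[(a)] For each edge $a$ of $B$, an anti-edge $P_a$ on $a$.
\item[(b)] For each $F\in\mc F$, a booster $W_F$ with base $V(F)$ whose free vertices avoid $\bigcup_{a\in F}V(P_a)$. For $a\in F$, let $P_{F,a}$ be its anti-edge on $a$. Note that $V(P_a)$ and $V(P_{F,a})$ meet exactly in $a$.
\item[(c)] For each $F\in\mc F$ and $a\in F$, a hinge $H_{F,a}$ for $P_a$ and $P_{F,a}$.
\end{enumerate}

We check, one round at a time, that Lemma~\ref{lem:embed} applies with constant $\gamma$ and $D=\tO(n^{1-\sigma})$. Each round then uses an $r$-graph with $\Delta=\tO(n^{1-\sigma})$. Allow those embeddings into $G$ that use no edge of $X$ or of an earlier round, and that obey the vertex restriction in (b). By Lemma~\ref{lem:count} and \eqref{eq:avoid}, they have density at least $\gamma_0-o(1)$, since the vertex restriction costs only $O(1/n)$. In rounds (a) and (b), the bound on $D$ follows from Theorem~\ref{thm:template}(i). For round (c), note that each $(r-1)$-set of vertices of an anti-edge lies in one of its edges. The anti-edges $P_a$ and $P_{F,a}$ are edge-disjoint, their union has $\Delta=\tO(n^{1-\sigma})$, and each serves $\tO(1)$ hinges. So the bound on $D$ holds again.

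Let $A$ be the union of all the embedded gadgets, so $\Delta(A)=o(n)$. Given a divisible $L\subseteq X$, let $\mc F_L\subseteq\mc F$ decompose $B\setminus L$. Then the following $r$-graphs partition $A\cup L$:
\begin{itemize}
\item for $a\in L$, the clique $P_a\cup\{a\}$;
\item for $F\in\mc F_L$, the $r$-graph $W_F$ and the $r$-graphs $H_{F,a}\cup P_a$ with $a\in F$;
\item for $F\in\mc F\setminus\mc F_L$, the $r$-graph $W_F\setminus\bigcup_{a\in F}P_{F,a}$ and the $r$-graphs $H_{F,a}\cup P_{F,a}$ with $a\in F$.
\end{itemize}
Each of them is decomposable by Lemma~\ref{lem:gadgets}.
\end{proof}

\section{Almost Decompositions}\label{sec:almost}

We use the following form of the nibble. It is Theorem~1.2 of~\cite{EGJ} with $\delta=1/2$ and $\{0,1\}$-valued weight functions.

\begin{thm}[Ehard, Glock, and Joos~\cite{EGJ}]\label{thm:nibble}
Let $k\ge2$ and $\eta:=1/(100k^2)$, and let $D$ be large in terms of $k$. Let $\mc H$ be a $k$-graph with at most $\exp(D^{\eta^2})$ edges, in which each vertex lies in at most $D$ edges and each pair of vertices in at most $D^{1/2}$. Given at most $\exp(D^{\eta^2})$ sets $E\subseteq\mc H$, each of size at least $D^{3/2}$, there is a matching $\mc M$ in $\mc H$ with $|\mc M\cap E|\ge(1-D^{-\eta})|E|/D$ for all of them.
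\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Let $k:=\binom qr$, $\alpha:=\eta/3$ and $s:=\lfloor\sqrt n\rfloor$. Call an $s$-set $S\subseteq V$ \emph{good} if $\delta(J[S])\ge(\ds+\eps/2)s$. For each good $S$, fix a fractional decomposition $\phi_S$ of $J[S]$, viewed as a function on $q$-sets. Put
\[w:=\binom{n-r}{s-r}^{-1}\sum_{S\text{ good}}\phi_S.\]
For $e\in J$, the value $d_w(e)$ is the probability that a uniformly random $s$-set containing $e$ is good. Applying the hypergeometric Chernoff bound to the neighborhood of every $(r-1)$-set gives $1-1/n\le d_w(e)\le1$. For an $(r+1)$-set $T$, the value $d_{\phi_S}(T)$ is at most $1$, and is $0$ unless $T\subseteq S$. Hence $d_w(T)\le\frac{s-r}{n-r}\le1/s$. In particular, $w\le1/s$.

Keep each clique $Q$ of $J$ independently with probability $s\cdot w(Q)$. By the Chernoff bound, we may fix an outcome in which each edge of $J$ lies in $s\pm s^{2/3}$ kept cliques and each $(r+1)$-set lies in at most $s^{1/2}$. Let $\mc H$ be the $k$-graph whose vertices are the edges of $J$ and whose edges are the kept cliques, and let $D:=s+s^{2/3}$. For an $(r-1)$-set $f$, let $E_f$ be the set of kept cliques containing $f$. Each has $q-r+1$ edges containing $f$, so
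\[(q-r+1)|E_f|\ge(s-s^{2/3})\,d_J(f).\]
As $d_J(f)\ge\eps n$, we have $|E_f|\ge D^{3/2}$. Theorem~\ref{thm:nibble} now gives edge-disjoint cliques that cover, for every $f$, at least
\[(1-D^{-\eta})\,\frac{s-s^{2/3}}{s+s^{2/3}}\,d_J(f)\ge d_J(f)-n^{1-\alpha}\]
edges containing $f$. Let $J'$ consist of the uncovered edges.
\end{proof}

\section{The Finish}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha$ from Lemma~\ref{lem:almost}, and let $k:=\binom qr$ and $\rho:=\alpha/(3kq)$.

\emph{Step (1).} Form $X$ by keeping each edge of $G$ independently with probability $p:=n^{-\rho}/2$. If $r\le|T|<q$, then the common neighbors of $T$ in $G$ remain common neighbors in $X$ independently, each with probability $p^{\binom{|T|}{r-1}}\ge p^{k-1}$. By \eqref{eq:common} and the Chernoff bound, we may fix $X$ so that $\Delta(X)\le n^{1-\rho}$ and every such $T$ has at least $n^{1-k\rho}$ common neighbors in $X$. Choosing vertices one at a time, we see that for every $r$-set $e$, the embeddings into $X$ of an anti-edge on $e$ have density at least $n^{-kq\rho}=n^{-\alpha/3}$.

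\emph{Step (2).} By Theorem~\ref{thm:omni}, $X$ has an omni-absorber $A\subseteq G$ with $\Delta(A)=o(n)$.

\emph{Step (3).} The $r$-graph $J:=G\setminus(X\cup A)$ has $\delta(J)\ge(\ds+\eps/2)n$. Lemma~\ref{lem:almost} gives $J'\subseteq J$ such that $\Delta(J')\le n^{1-\alpha}$ and $J\setminus J'$ is decomposable.

\emph{Step (4).} Lemma~\ref{lem:embed}, with $\gamma=n^{-\alpha/3}$ and $D=n^{1-\alpha}$, gives edge-disjoint anti-edges in $X$, one on each edge of $J'$. Let $Y$ be their union and let $L:=X\setminus Y$. Then $G$ is the edge-disjoint union of $J\cup Y$, $A$ and $L$. The first of these is decomposable by construction, and so is the second, since $A$ absorbs the empty $r$-graph. As $G$ is divisible, $L$ is divisible. Hence $A\cup L$ is decomposable, and therefore so is $G$.
\end{proof}

\section{Further Directions}\label{sec:further}

Our omni-absorber is less efficient than those of~\cite{DP,HP}. It needs $\Delta(X)\le n^{1-\rho}$, whereas theirs allow $\Delta(X)$ to be a small constant multiple of $n$. This costs nothing in Theorem~\ref{thm:main}, but it is natural to ask whether the construction of Section~\ref{sec:gen} extends to that range.

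The second term in the degree condition enters only through \eqref{eq:common}, which we use to embed anti-edges, boosters and hinges. Does minimum degree $(\ds+\eps)n$ alone force a positive density of embeddings of suitable such gadgets? If so, the same argument would remove the second term altogether.

\end{document}
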